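\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Spatial growth with long range dispersion at high density:\\
the spread rate and the breakdown of the mesoscopic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the speed of a population in $\R^d$ whose dispersion kernel decays like $|x|^{-s}$ and whose density parameter $N$ is large. We treat the birth process with rate truncated at level $N$ (for which $q=2$) and the simple epidemic with $N$ hosts per unit volume (for which $q=1$). For $s>2d+q$ the speed is
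\[
\bigl(\Phi(\log\log N)+o(1)\bigr)\,N^{\frac1{s-2d}}\,
(\log N)^{-\frac{s-2d-q}{s-2d}\cdot\frac{\log(s/d)}{\log(s/2d)}},
\]
where $\Phi$ is positive, continuous and periodic. For all $s>2d$ we identify the limit laws of the hitting times. We also show that the front of the birth process moves at the mesoscopic exponential rate until time $\log N$ and no longer. It then passes through an infinite sequence of slower exponential regimes.
\end{abstract}

\section{Introduction}

We study the truncated birth process of \cite{BDKLO} when the dispersion kernel has a polynomial tail and the truncation level $N$ is high. Bezborodov, Di Persio, Krueger and Tkachov \cite{BDKT} found that on the line its microscopic and mesoscopic descriptions disagree. If the kernel decays like $|x|^{-s}$ with $s>4$, then the particle system has a finite speed for every $N$, whereas the equation describing the limit $N\to\infty$ spreads exponentially. This leaves two questions. What is the speed of a population of large but finite density, and for how long does the equation predict the position of the front? We answer both in every dimension.

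For light-tailed kernels the first question is the Brunet--Derrida problem. There the limiting equation has a finite speed, and the finite population lags by a term of order $(\log N)^{-2}$; see \cite{BD} for the prediction and \cite{BG,MMQ} for proofs in two models. For polynomial tails the branching random walk \cite{Dur} and the deterministic equations \cite{Gar} accelerate, so there is no speed to perturb around. That a stochastic epidemic may nevertheless have a finite speed goes back to Mollison \cite{Mol}. The growth regimes with one host per site were found by Chatterjee and Dey \cite{CD} and by Hallatschek and Fisher \cite{HF}. Fluctuations in the one-dimensional linear regime are treated in \cite{CD26}, and spread-out kernels of bounded range in \cite{DK}.

Less is known about the dependence on $N$. B\'erard and Maillard \cite{BM} proved that the speed of a one-dimensional branching random walk with a fixed total number $N$ of particles is of order $(N\log N)^{1/(s-1)}/\log N$ when $s>2$. Brockmann and Hufnagel \cite{BH} derived the power $N^{1/(s-1)}$ for L\'evy flights from an equation with a cutoff. When the population is regulated locally, the whole region behind the front produces long jumps, and the power is different. To our knowledge the asymptotics of the speed has not been obtained before for such a model.

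Our main results are Theorems \ref{speed}, \ref{limit} and \ref{cascade}. Theorem \ref{speed} gives the speed up to a factor $1+o(1)$, for the birth process and for the simple epidemic. Theorem \ref{limit} describes both processes on the time scale at which this speed sets in. That scale is a power of $\log N$ larger than one. Theorem \ref{cascade} locates the front of the birth process at all times of order $\log N$.

Several ideas are borrowed. The doubling relation behind our heuristics is that of \cite{HF}. Binary hierarchies of long edges were introduced by Biskup \cite{Bis} for long-range percolation with $s<2d$, where log-log-periodic factors also appear \cite{BL,BKr}. We use a renormalization in the style of Berger \cite{Ber}, Kuulasmaa's comparison argument \cite{Kuu}, Sellke's construction \cite{Sel}, and the decomposition of a path at its longest edge \cite{Tra,CD}. The main new steps are Lemma \ref{small}, which shows that the limiting model is non-degenerate, and Lemmas \ref{budget} and \ref{blocks}, which turn every line of descent into a route of that model with asymptotically no loss.

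Section \ref{s:results} contains the models and the statements. The limiting model is built in Section \ref{s:limit}, and it is compared with the particle systems in Sections \ref{s:above} and \ref{s:below}. Theorems \ref{speed} and \ref{limit} are proved in Section \ref{s:speed}, and Theorem \ref{cascade} in Section \ref{s:meso}.

\section{The models, assumptions and results}\label{s:results}

Let $d\ge1$ and $s=2\alpha>d$, and let
\[
a(z)=\frac{c_\alpha}{(1+|z|^2)^{\alpha}},\qquad z\in\R^d,
\]
be normalized to be a probability density. For a finite set $\eta\subset\R^d$ write $(a*\eta)(x)=\sum_{y\in\eta}a(x-y)$. Each of our two models is given by a rate $b$ and a measure $\nu$, and has an exponent $q$ attached to it.
\begin{itemize}
\item \emph{The birth process.} Here $b(x,\eta)=N\wedge(a*\eta)(x)$, $\nu$ is the Lebesgue measure, and $q=2$.
\item \emph{The simple epidemic.} Here $b(x,\eta)=(a*\eta)(x)$, $\nu$ gives mass $1/N$ to every point (host) of $N^{-1/d}\Z^d$, and $q=1$.
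\end{itemize}
The process $(\eta_t)$ is driven by a Poisson point process on $\R_+\times\R^d\times\R_+$ with mean measure $dt\,\nu(dx)\,du$. At a point $(t,x,u)$ with $u\le b(x,\eta_{t-})$ we set $\eta_t=\eta_{t-}\cup\{x\}$. Unless stated otherwise, $\eta_0=\{0\}$. The corresponding mesoscopic equations are $\partial_tu=\min\{a*u,1\}$ and $\partial_tu=(1-u)(a*u)$. The meaning of $q$ is that a region saturated for a time $w$ has density about $Nw^{q-1}$.

Both processes are strong Markov, and their size is dominated by a Yule process. They are monotone: enlarging $\eta_0$ enlarges $\eta_t$, and suppressing births reduces it. For the birth process, $a*\eta_0\le a*\eta_0'$ already implies $\eta_t\setminus\eta_0\subset\eta_t'$. The monotonicity statements follow by induction over the births.

\begin{thm}\label{speed}
Assume that $s>2d+q$. There is a continuous function $\Phi:\R\to(0,\infty)$ with period $\log(s/2d)$, depending only on $d,s,q$, such that
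\[
v_N=\Phi(\log\log N)\,N^{\frac1{s-2d}}\,
(\log N)^{-\frac{s-2d-q}{s-2d}\cdot\frac{\log(s/d)}{\log(s/2d)}}
\]
has the following property. For every $\eps>0$ and every $N\ge N_0(\eps)$, a.s.\ for all large $t$,
\begin{equation}\label{shape}
B_{(1-\eps)v_Nt}\ \subset\ \bigcup_{x\in\eta_t}B_1(x)\ \subset\ B_{(1+\eps)v_Nt}.
\end{equation}
\end{thm}

\begin{rmk}
For the birth process on the line the assumption reads $\alpha>2$, which by \cite{BDKT} is the whole range of finite speed. The speed is then of order
\[
N^{\frac1{2\alpha-2}}(\log N)^{-\frac{\alpha-2}{\alpha-1}\cdot\frac{\log2\alpha}{\log\alpha}}.
\]
For $q=1$, the value $2d+1$ is the threshold for linear growth found in \cite{CD}.
\end{rmk}

\begin{rmk}
We have $\Phi=c_\alpha^{1/(s-2d)}/\mu$, where $\mu$ is the time constant defined in \eqref{mu}. We have no closed formula for $\mu$, and we do not prove that $\Phi$ is non-constant.
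\end{rmk}

For $s>2d$ the relevant scales of time and space are
\begin{equation}\label{scales}
T_N=(\log N)^{1+\Delta},\qquad L_N=(c_\alpha NT_N^q)^{\frac1{s-2d}},\qquad
\text{where }\Delta=\frac{\log2}{\log(s/2d)}.
\end{equation}
Thus $v_N$ is of order $L_N/T_N$. For $A\subset\R^d$ let $\sigma(A)=\inf\{t:\eta_t\cap A\ne\varnothing\}$, and let $\sigma(x)=\sigma(B_{1/2}(x))$. The random variable $D_\theta(0,x)$ in the next theorem is defined in Section \ref{s:limit}.

\begin{thm}\label{limit}
Assume that $s>2d$, and let $N\to\infty$ along a sequence for which
\begin{equation}\label{subseq}
\log\log N\to\theta\quad\text{modulo }\log(s/2d).
\end{equation}
Then for every $x\ne0$, $\sigma(L_Nx)/T_N$ converges in law to $D_\theta(0,x)$, which is a.s.\ positive and finite.
\end{thm}

The last theorem concerns times of order $\log N$. Let $\ell:\R_+\to\R_+$ be the continuous function which vanishes on $[0,1]$ and has slope $\frac1s(\frac ds)^k$ on $[2^k,2^{k+1}]$, $k=0,1,\dots$

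\begin{thm}\label{cascade}
Let $s>d$, and start the birth process from $N$ points of $B_1$. Let $\tau>0$, $r\ge0$ and $|x_N|=N^r$. Then, in probability as $N\to\infty$,
\[
\frac1N\,\bigl|\eta_{\tau\log N}\cap B_1(x_N)\bigr|\longrightarrow
\begin{cases}\infty&\text{if }r<\ell(1+\tau),\\ 0&\text{if }r>\ell(1+\tau).\end{cases}
\]
\end{thm}

\begin{rmk}
It is shown in \cite{BDKT}, for $d=1$, that the level sets of the mesoscopic equation with localized initial data lie at distance $e^{(1+o(1))t/s}$. Now $\ell(1+\tau)=\tau/s$ if and only if $\tau\le1$, so this rate is correct exactly until $t=\log N$. At each of the times $(2^k-1)\log N$, $k\ge1$, the exponential rate of the microscopic front is multiplied by $d/s$.
\end{rmk}

\emph{Notation and conventions.} Throughout, $h=\log N$. We write $B_r(x)$ for the closed ball, $B_r=B_r(0)$, and $s/2d$ for $s/(2d)$. The letters $C$ and $\kappa$ denote positive constants which do not depend on $N$ and may change from line to line. In factors $1\pm C\eps$ the constant depends only on $d,s,q$, and $\eps$ is always small. An \emph{edge} is a triple $(x,y,w)\in\R^d\times\R^d\times(0,\infty)$. It goes from $x$ to $y$, has length $|x-y|$ and has weight $w$. Intensities of edge processes are densities with respect to $dx\,dy\,dw$. By the Mecke formula we mean that the expected sum of a function over tuples of distinct Poisson points is its integral against the product of the mean measures.

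\emph{Outline of the proof of Theorem \ref{speed}.} On the scales \eqref{scales} the long jumps form a Poisson process of edges. All that remains of the local dynamics is a deterministic cost for crossing a short gap between two edges. Section \ref{s:limit} shows that the resulting first passage model has a positive time constant. In Section \ref{s:above} we show that every line of descent spends enough time to pay for its gaps. In Section \ref{s:below} we show that the population can follow any route of the limiting model, crossing each gap by a hierarchy of shorter jumps.

\section{Limiting Poisson model. Linear growth for $s>2d+q$}\label{s:limit}

In this section we define the limiting model and prove that its time constant is positive (Proposition \ref{positive}).

\emph{Heuristics for the scales.} This paragraph is not used in the proofs. Suppose that one particle fills a ball of radius $L(t)$ in time $t$. A distant point is reached by about time $2t$ if this ball sends an offspring to within $L(t)$ of the point. As in \cite{HF}, this suggests $L(2t)^s\approx Nt^qL(t)^{2d}$. We start the recursion from $L(h)\approx1$, because a lone particle needs time $h$ to produce $N$ descendants. At each doubling of time, the ratio of $L(t)$ to $(Nt^q)^{1/(s-2d)}$ is raised to the power $2d/s$. The ratio is initially a negative power of $N$. It becomes of order one after $k$ doublings with $(2d/s)^kh\approx1$, that is, at time $2^kh\approx T_N$. If $s>2d+q$, further doublings no longer increase $L(t)/t$.

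\medskip
Put $F(\tau)=(\tau\wedge1)+d\ell(\tau)$. For every $s>d$ this function is increasing and concave, with slopes $1,d/s,(d/s)^2,\dots$ The definition of $\ell$ gives
\begin{equation}\label{doubling}
s\ell(2\tau)=1+2d\ell(\tau)\quad(\tau\ge1),\qquad
2F(\tau/2)=F(\tau)+(s-d)\ell(\tau)\quad(\tau\ge0).
\end{equation}

For the rest of the section $s>2d$. Let $\psi:(0,\infty)\to(0,\infty)$ be the piecewise affine interpolation of $\psi(2^k)=(2d/s)^k$, $k\in\Z$. Then $s\psi(2\tau)=2d\psi(\tau)$, and $\ell(\tau)=(1-\psi(\tau))/(s-2d)$ for $\tau\ge1$. For $\theta\in\R$ define the increasing function
\[
\phi_\theta(r)=e^{-\Delta\theta}\,\psi^{-1}\bigl((s-2d)e^{-\theta}\log\tfrac1r\bigr),\qquad 0<r<1.
\]
It is chosen so that
\begin{equation}\label{phiN}
\phi_{\log h}\bigl(N^{-\psi(\tau)/(s-2d)}\bigr)=\tau h/T_N .
\end{equation}
The map $y\mapsto\log\psi^{-1}(e^y)+\Delta y$ is Lipschitz and has period $\log(s/2d)$. Hence, for a Lipschitz function $\chi$ with the same period,
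\begin{equation}\label{phi}
\phi_\theta(r)=\bigl(\log\tfrac1r\bigr)^{-\Delta}\exp\chi\bigl(\log\log\tfrac1r-\theta\bigr).
\end{equation}

\begin{defi}
Let $\Pi$ be a Poisson process of edges with intensity $w^{q-1}|x-y|^{-s}$, and let $0<\delta\le\frac12$. A \emph{route} is a finite sequence of moves, each starting where the previous one ends. A move is either an edge of $\Pi$, whose cost is its weight, or a \emph{step} of any length $r\in(0,\delta)$, whose cost is $\phi_\theta(r)$. Let $D_{\theta,\delta}(x,y)$ be the infimum of the total costs of routes from $x$ to $y$. It increases as $\delta\downarrow0$, and we denote its limit by $D_\theta(x,y)$.
\end{defi}

The function $D_{\theta,\delta}$ satisfies the triangle inequality, and $D_{\theta,\delta}(x,y)\le C_\delta(1+|x-y|)$. The process $\Pi$ is isotropic and is mixing under translations. Kingman's subadditive ergodic theorem, applied along a countable dense set of directions, therefore gives a constant $\mu_\delta(\theta)$ such that a.s.
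\begin{equation}\label{kingman}
D_{\theta,\delta}(0,x)/|x|\to\mu_\delta(\theta),\qquad|x|\to\infty .
\end{equation}
We set
\begin{equation}\label{mu}
\mu(\theta)=\sup_\delta\mu_\delta(\theta)=\lim_{\delta\downarrow0}\mu_\delta(\theta).
\end{equation}
Its finiteness is proved in Section \ref{s:speed}. By \eqref{phi} all these objects are periodic in $\theta$, and
\begin{equation}\label{lip}
D_{\theta,\delta}\le e^{C|\theta-\theta'|}D_{\theta',\delta},\qquad
\mu(\theta)\le e^{C|\theta-\theta'|}\mu(\theta').
\end{equation}

Fix $\theta$ and $\delta$. Let $\mathcal E(R,t)$ be the event that some route of cost at most $t$ starts in $[0,R]^d$ and ends at distance at least $R$ from its starting point. We always stop such a route after the first move which takes it that far. In particular, $\mathcal E(R,t)$ depends only on the edges starting within distance $R$ of $[0,R]^d$.

\begin{lem}\label{small}
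For every $R>0$, $\P\,\mathcal E(R,t)\to0$ as $t\to0$.
\end{lem}

\begin{proof}
Put $p=1/\Delta$, so that $2d\,2^p=s$, and put $\zeta=q/(2(s-d))$. Fix $\beta\in(0,p)$ with $\beta+\zeta>p$, and let
\[
U(c)=c^{-p}-c^{-\beta},\qquad\Lambda(c)=e^{-U(c)},\qquad\Lambda(0)=0 .
\]
Below $t$ is small and all arguments of $U$ and $\Lambda$ are $O(t)$. In this range $\Lambda(c)/c^2$ is increasing, so for $c=\sum c_i$,
\begin{equation}\label{super}
\sum_i\Lambda(c_i)\le\Lambda(c)\,\max_i c_i/c .
\end{equation}
We also have
\begin{equation}\label{node}
dU(c_1)+dU(c_2)-sU(c_1+c_2)\ge\kappa\,(c_1^{-\beta}+c_2^{-\beta}).
\end{equation}
Indeed, let $c=c_1+c_2$ and $c_1=xc$ with $x\le\frac12$, and put $f_u=d(x^{-u}+(1-x)^{-u})-s$. By convexity $f_p\ge0$. So the left side of \eqref{node} equals
\[
c^{-p}f_p-c^{-\beta}f_\beta\ge c^{-\beta}(f_p-f_\beta)\ge d(2^{p-\beta}-1)c_1^{-\beta}.
\]

Call an edge \emph{small} if its weight is at most $t$ and its length at most $t^\zeta$. Let $\mathcal G$ be the event that every edge of weight at most $t$ starting within distance $R$ of $[0,R]^d$ is small. Then $1-\P\,\mathcal G\le Ct^qt^{\zeta(d-s)}\to0$.

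A \emph{chain} from $x$ to $y$ is a sequence of small edges $(x_i,y_i,w_i)$, $1\le i\le n$. Its gaps are the vectors $g_i=x_{i+1}-y_i$, $0\le i\le n$, where $y_0=x$ and $x_{n+1}=y$. Its price is $\sum c_i$, where $\Lambda(c_i)=|g_i|$.

Suppose that $\mathcal E(R,t)\cap\mathcal G$ occurs, and take a route realizing it. By \eqref{phi} a step of cost $c$ has length at most $\Lambda(Cc)$, and by \eqref{super} consecutive steps can be merged into one gap. Let $x$ be within $\Lambda(t)$ of the start of the route and $y$ within $\Lambda(t)$ of its end. Then there is a chain from $x$ to $y$ of price at most $C_1t$, for a fixed $C_1$. Choose such a chain with the fewest edges. Its edges are distinct, and $n\ge Rt^{-\zeta}/2$. For $i<j$ we have $|x_{j+1}-y_i|>\Lambda(c_i+\dots+c_j)$, since otherwise this part could be replaced by one gap. Let $c_*=\min c_k\le1/n$. By \eqref{super},
\begin{equation}\label{longest}
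\max_{i<k\le j}|y_k-x_k|\ge c_*^2\,\Lambda(c_i+\dots+c_j),\qquad 0\le i<j\le n.
\end{equation}
Let $V_n$ be the Lebesgue measure of the set of pairs $(x,y)$, with $x$ within distance $1$ of $[0,R]^d$, which are joined by a chain of $n$ distinct edges that has price at most $C_1t$ and satisfies \eqref{longest}. We have shown that
\begin{equation}\label{volume}
\P(\mathcal E(R,t)\cap\mathcal G)\le C\Lambda(t)^{-2d}\sum_{n\ge Rt^{-\zeta}/2}\E V_n .
\end{equation}

Cut a chain at its longest edge, and repeat in both parts. This gives one of at most $4^n$ binary trees, whose leaves are the gaps and whose inner vertices $v$ are the edges. Let $c_v$ be the sum of the $c_i$ over the leaves below $v$. By \eqref{longest} the edge at $v$ has length at least $c_*^2\Lambda(c_v)$. Apply the Mecke formula, using $x$, the gaps and the edge vectors as variables. The edge at $v$ contributes at most $C(c_*^2\Lambda(c_v))^{d-s}$, and the gap $g_i$ contributes at most $C\Lambda(c_i)^dc_i^{-p-1}dc_i$. Summing \eqref{node} over the inner vertices gives
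\[
\prod_i\Lambda(c_i)^d\prod_v\Lambda(c_v)^{d-s}\le
\Lambda\Bigl(\sum_ic_i\Bigr)^de^{-\kappa\Sigma}\le e^{-\kappa\Sigma},
\qquad\Sigma:=\sum_ic_i^{-\beta}.
\]
Therefore
\[
\E V_n\le\int_{\sum c_i\le C_1t}C^nc_*^{-Cn}e^{-\kappa\Sigma}\,dc_0\cdots dc_n .
\]
Here $\Sigma\ge c_*^{-\beta}$, and $\Sigma\ge n^{1+\beta}(C_1t)^{-\beta}$ by Jensen's inequality. Hence for small $t$,
\[
C^nc_*^{-Cn}\le\exp\bigl(C\Sigma^{1/(1+\beta)}\log\Sigma\bigr)\le e^{\kappa\Sigma/2},
\]
and so $\E V_n\le\exp(-\kappa nt^{-\beta})$. The right side of \eqref{volume} is thus at most $C\exp(2dt^{-p}-\kappa t^{-\beta-\zeta})$, which tends to zero.
\end{proof}

We now pass to large scales by a renormalization similar to that of \cite{Ber}.

\begin{prop}\label{positive}
If $s>2d+q$, then $\mu_\delta(\theta)>0$.
\end{prop}

\begin{proof}
Let $C_0=2\sqrt d+6$, fix an integer $m\ge2C_0$, and put
\[
m_k=m(k+1)^2,\qquad R_0=m,\qquad R_{k+1}=m_kR_k,\qquad t_{k+1}=(m_k-C_0)t_k,
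\]
where $t_0>0$ is chosen below. Then $R_k\ge m_k$ and $\inf_kt_k/R_k>0$. Let $P_k=\P\,\mathcal E(R_k,t_k)$. Call a cube $R_k(j+[0,1]^d)$, $j\in\Z^d$, \emph{bad} if the corresponding translate of $\mathcal E(R_k,t_k)$ occurs.

We claim that $\mathcal E(R_{k+1},t_{k+1})$ fails if the following two conditions hold within distance $R_{k+1}$ of $[0,R_{k+1}]^d$.
\begin{enumerate}
\item No edge of weight at most $t_{k+1}$ and length greater than $R_k/m_k$ starts there.
\item Any two bad cubes are at distance at most $2R_k$.
\end{enumerate}
Suppose that a route realizes the event. All its moves have length at most $R_k/m_k$. Cut it into successive pieces with displacements in $[R_k,(1+1/m_k)R_k]$, and a remainder with displacement less than $R_k$. Discard the remainder, and all pieces from the first to the last one that starts in a bad cube. The discarded parts account for a displacement of at most $(C_0-1)R_k$. So at least $(m_k-C_0+1)/(1+1/m_k)\ge m_k-C_0$ pieces are left. Each costs more than $t_k$, which is a contradiction.

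Cubes at distance greater than $2R_k$ are bad independently, and $t_{k+1}\le t_0R_{k+1}$. Hence
\[
P_{k+1}\le Cm_k^{2d}P_k^2+Ct_0^q\,m_k^{s+q}R_k^{2d+q-s}\le Cm_k^{2d}P_k^2+Ct_0^q\,2^{-k},
\]
because $R_k$ grows faster than exponentially. Choose $\eps$ with $Cm_k^{2d}2^{-k}\eps\le\frac14$ for all $k$. By Lemma \ref{small} we can choose $t_0$ with $P_0\le\eps$ and $Ct_0^q\le\eps/4$. Induction gives $P_k\le\eps2^{-k}$, and \eqref{kingman} yields $\mu_\delta(\theta)\ge\inf_kt_k/R_k$.
\end{proof}

\section{Estimate of the spread from above}\label{s:above}

The aim of this section is Proposition \ref{above}, which shows that the population is not faster than the limiting model. Lemmas \ref{slots} and \ref{budget} hold for all $s>d$.

Let $K=\sqrt h$ and $M=NK^{q-1}$. Partition $\R^d$ into cubes of volume $1/M$ centred at the points of $M^{-1/d}\Z^d$. We call them \emph{slots}, and denote the slot of the origin by $S_0$. Since $|\nabla\log a|\le\alpha$, there are numbers $\lambda_N\to1$ such that $\sup_{S'-S}a\le\lambda_N\inf_{S'-S}a$ for all slots $S,S'$. Let $\Pi^+$ be a Poisson process of edges with intensity
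\[
\lambda_NN(K+w)^{q-1}a(y-x).
\]
A \emph{path} is a sequence of edges $(x_i,y_i,w_i)$ of $\Pi^+$, $1\le i\le m$, with $x_i\in S_{i-1}$ and $y_i\in S_i$ for distinct slots $S_0,\dots,S_m$. We allow $m=0$. The \emph{duration} of the path is $\sum w_i$. Let $\sigma^+(S)$ be the infimum of the durations of paths with $S_m=S$.

\begin{lem}\label{slots}
For every non-negative function $G$ on the slots,
\[
\P\{\sigma(S)<G(S)\text{ for some }S\}\le\P\{\sigma^+(S)<G(S)\text{ for some }S\}.
\]
\end{lem}

\begin{proof}
Let $J(S,S')=\lambda_NM\int_S\int_{S'}a(y-x)\,dy\,dx$. The number $|\eta_t\cap S'|$ increases at rate at most $\sum_S|\eta_t\cap S|J(S,S')$. For the birth process this rate is also at most $N/M=1/K$, and for the epidemic the number never exceeds one.

Consider an auxiliary system in which a slot $S$ holds $\xi_S(w)$ particles a time $w$ after it becomes occupied. For $q=2$ the $\xi_S-1$ are independent Poisson processes of rate $1/K$, and for $q=1$ we put $\xi_S\equiv1$. Each particle in $S$ makes an empty slot $S'$ occupied at rate $J(S,S')$. Suppose that the auxiliary counts dominate those of $\eta_t$. Then in any slot where the two counts agree, the auxiliary one increases at least as fast. So the systems can be coupled in such a way that the domination holds at all times.

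The occupation times of the auxiliary system are the least durations of paths, if the edges leaving $S$ are taken from a Cox process with intensity $\lambda_NM\xi_S(w)a(y-x)$. These processes are independent for different $S$, and their mean intensity is that of $\Pi^+$.

We now follow \cite{Kuu}. By monotone convergence it suffices to consider paths within a finite set of slots. Replace the Cox processes by the Poisson ones, one slot at a time. A path uses at most one edge leaving $S$. Hence, given the edges leaving all other slots, the event in question either holds already, or holds if and only if the process at $S$ has a point in a certain set. Let $X$ be the random intensity of this set. Since $1-\E e^{-X}\le1-e^{-\E X}$, the replacement does not decrease the probability.
\end{proof}

The next lemma says that along every path a jump of length $L$ has to be paid for by a time of about $(s-d)\log L$. For a path $\pi$ with $m$ edges put $r_i=h^{-1}\log_+(|y_i-x_i|/h)$ and
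\[
W(\pi)=\frac\eps2\,m+(1-\eps)\sum_{i:\,r_i>0}\bigl(w_i+(s-d)hr_i\bigr)-(1+\eps)\sum_{i=1}^mw_i .
\]

\begin{lem}\label{budget}
For every small $\eps>0$ and all large $N$, $\E\sum_\pi e^{W(\pi)}\le C_\eps$. In particular, $\Theta:=\sup_\pi W(\pi)\ge0$ satisfies $\E e^\Theta\le C_\eps$.
\end{lem}

\begin{proof}
By the Mecke formula the paths with $m$ edges contribute at most $I_N^m$, where
\begin{multline*}
I_N=\lambda_Ne^{\eps/2}\int_0^\infty\Bigl(1+\frac wK\Bigr)^{q-1}
\Bigl[e^{-(1+\eps)w}\int_{|z|\le h}a(z)\,dz\\
+e^{-2\eps w}\int_{|z|>h}a(z)\Bigl(\frac{|z|}h\Bigr)^{(1-\eps)(s-d)}dz\Bigr]dw .
\end{multline*}
As $N\to\infty$, $I_N\to e^{\eps/2}/(1+\eps)<1$.
\end{proof}

The following deterministic lemma converts this payment into costs of steps. Given $r_1,\dots,r_m\ge0$, a \emph{cut set} is a set $I\subset\{i:r_i>0\}$. It splits the other indices into $|I|+1$ consecutive blocks, some of which may be empty. The \emph{label} of a block is the least $\tau\ge1$ such that $r_i\le\ell(\tau)$ for all $i$ in the block.

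\begin{lem}\label{blocks}
For every $A>1$ there is a cut set whose labels $\tau_j$ are at most $A$ and satisfy
\[
\sum_j\tau_j\le F(A)+\frac{F(A)}{\ell(A)}\sum_ir_i .
\]
\end{lem}

\begin{proof}
Suppose first that all $r_i\le\ell(A)$. Let $c$ be the least sum of labels over all cut sets. The empty cut set shows that $c\le A$ and $\ell(c)\le\max r_i$. The function $\Psi(\tau)=\tau-F(\tau)$ is convex and non-decreasing. We show by induction on $m$ that
\begin{equation}\label{Psi}
\Psi(c)\le(s-d)\sum_ir_i .
\end{equation}
If no $r_i$ is positive, then $c=1$ and $\Psi(c)=0$. Otherwise cut at a largest $r_i$, and let $c_1,c_2$ be the least sums for the two sides. Then $c\le c_1+c_2$, and by \eqref{doubling},
\[
\Psi(c)=2\Psi(c/2)+(s-d)\ell(c)\le\Psi(c_1)+\Psi(c_2)+(s-d)\max_ir_i .
\]
This proves \eqref{Psi}, and hence $c\le F(A)+(s-d)\sum r_i$. Note that $s-d\le F(A)/\ell(A)$, again by \eqref{doubling}.

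In general, first cut at every $i$ with $r_i>\ell(A)$, and apply the above to the parts. Each such cut adds one more term $F(A)$, which is at most $r_iF(A)/\ell(A)$.
\end{proof}

\begin{prop}\label{above}
Let $s>2d$, and fix $\eps$ and $\delta$. For large $N$ one can couple $\Pi^+$ and $\Pi$ so that for every $y\in\R^d$ and every slot $S$ meeting $B_{1/2}(y)$,
\[
T_N\,D_{\log h,\delta}(0,y/L_N)\le(1+C\eps)\,\sigma^+(S)+C(\Theta+h).
\]
\end{prop}

\begin{proof}
We have $a(z)\le c_\alpha|z|^{-s}$. By \eqref{scales}, the image of $\Pi^+$ under
\[
(x,y,w)\mapsto\bigl(x/L_N,\ y/L_N,\ \lambda_N^{1/q}(K+w)/T_N\bigr)
\]
has intensity at most $w^{q-1}|x-y|^{-s}$. We realize this image as a subset of $\Pi$. Since $\ell(A)\to1/(s-2d)$ as $A\to\infty$, the function $F$ is bounded, and we can fix $A$ with $F(A)/\ell(A)\le(1+\eps)(s-d)$.

Take a path with $m$ edges ending in $S$. Divide it into at most $1+m/h^2$ pieces of at most $\lceil h^2\rceil$ edges, and apply Lemma \ref{blocks} to each piece. Let $I$ be the union of the cut sets, and let $\tau_j$ run over all labels. We form a route from $0$ to $y/L_N$ by keeping the edges in $I$ and replacing each block by one step.

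The edges of a block with label $\tau$ have length at most $hN^{\ell(\tau)}$. We also have to count the displacements inside the slots and the final one to $y$. After rescaling, the step has length at most
\[
h^4N^{\ell(\tau)}/L_N=N^{-(1+o(1))\psi(\tau)/(s-2d)},
\]
uniformly in $\tau\in[1,A]$. This is less than $\delta$ for large $N$. By \eqref{phiN} and \eqref{phi} the step costs at most $(1+o(1))\tau h/T_N$.

Since $|I|\le\sum\tau_j$ and $K=o(h)$, the cost of the route multiplied by $T_N$ is at most
\[
(1+o(1))\Bigl(\sum_{i\in I}w_i+h\sum_j\tau_j\Bigr)
\le(1+2\eps)\sum_{i:\,r_i>0}\bigl(w_i+(s-d)hr_i\bigr)+\frac{Cm}h+Ch .
\]
For large $N$ we have $C/h\le\eps/2$. By the definition of $\Theta$, the right side is then at most $\frac{1+2\eps}{1-\eps}\bigl((1+\eps)\sum w_i+\Theta\bigr)+Ch$.
\end{proof}

\section{Estimate of the spread from below}\label{s:below}

In this section we prove the converse estimate, Proposition \ref{below}. We begin with the growth inside one cube $Q$ of integer side $R$. Divide $Q$ into \emph{cells}, which are cubes of side $1/(2d)$, and put $a_*=\inf_{Q-Q}a$. Let $(\eta^Q_t)$ be the process with all births outside $Q$ suppressed.

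\begin{lem}\label{local}
Let $s>d$ and $\eps>0$. For every large $R$ there is $\kappa>0$ such that the following holds for large $N$. If $\eta^Q_0$ consists of $k$ points of $Q$, $1\le k\le N$, then with probability at least $1-N^{-\kappa}$,
\[
\bigl|\eta^Q_{\log(N/k)+\eps h+w}\cap V\bigr|\ge(1-\eps)N(1+w)^{q-1}\operatorname{vol}(V)
\quad\text{for all cells $V$ and all }w\ge0 .
\]
\end{lem}

\begin{proof}
It suffices to prove this with $C\eps h$ in place of $\eps h$, where $C$ depends only on $d$ and $s$. Let $(Z_t)$ be the branching random walk in $Q$ with birth rate $a*Z_t$ with respect to the Lebesgue measure, started from $\eta_0^Q$. Partition $Q$ into equal cubes so small that $a$ varies by a factor of at most $1+\eps/2$ on the difference of any two of them. Let $\kappa_1>0$ be small. While $|\eta^Q_t|\le\kappa_1N$, the truncation is inactive, and in the epidemic at most a fraction $\eps/4$ of the hosts of any small cube are infected. Comparing the rates at which the counts in the small cubes increase, we obtain a coupling with $|\eta^Q_t|\ge|Z_{(1-\eps)t}|$ until $|\eta^Q_t|$ exceeds $\kappa_1N$.

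Let $\mathcal Af(x)=\int_Qa(x-y)f(y)\,dy$. This operator is self-adjoint on $L^2(Q)$, and $\langle1,\mathcal A1\rangle\ge(1-\eps)R^d$ for large $R$. The spectral theorem and Jensen's inequality give $\langle1,e^{u\mathcal A}1\rangle\ge R^de^{(1-\eps)u}$. So for one ancestor at $x\in Q$ and $t\ge1$,
\[
\E_x|Z_t|=e^{t\mathcal A}1(x)\ge a_*\int_0^t\langle1,e^{u\mathcal A}1\rangle\,du\ge\kappa e^{(1-\eps)t}.
\]
Comparison with the Yule process gives $\E_x|Z_t|^2\le2e^{2t}$. For $t=\log(N/k)+1$ the Paley--Zygmund inequality yields
\begin{equation}\label{PZ}
\P_x\{|Z_t|\ge\kappa N^{1-\eps}/k\}\ge\kappa N^{-2\eps}.
\end{equation}

Every particle of $Z$ gives birth at rate at least $p_0>0$, where $p_0$ does not depend on $R$. Its family at time $5\eps h/p_0$ thus dominates a geometric variable with mean $N^{5\eps}$. By Markov's inequality, with probability at least $1-2N^{-\eps}$ there are then at least $kN^{4\eps}/2$ particles. We apply \eqref{PZ} to each of them independently. After a further time $\log(N/k)+1$ there are at least $\kappa N^{1+\eps}$ particles, except with probability $\exp(-\kappa N^{2\eps})$.

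Hence, with probability at least $1-N^{-\kappa}$, $|\eta^Q_t|$ exceeds $\kappa_1N$ by time $\log(N/k)+C\eps h$. From then on $b\ge\kappa N$ on $Q$. In the epidemic every host of $Q$ is now infected at rate at least $\kappa$, and the claim holds after a bounded further time. In the birth process, after a bounded time there are $N/a_*$ particles. Then $b=N$ on $Q$, and the births in $V$ form a Poisson process of rate $N\operatorname{vol}(V)$. The claim follows after one more unit of time from the exponential maximal inequality. These last steps fail with probability at most $e^{-\kappa N}$.
\end{proof}

For the rest of the section $s>2d$. Fix $\eps$ and a corresponding $R$, tile $\R^d$ by cubes of side $R$, and let $Q(x)$ be the cube containing $x$. Put $H=(1+2\eps)h$. A \emph{link with $n$ cubes} from $x$ to $y$ is a sequence of edges $(x_i,y_i,w_i)$, $1\le i<n$, such that $Q(y_{i-1})=Q(x_i)$ for $1\le i\le n$, where $y_0=x$ and $x_n=y$. Its weight is $\sum w_i$, and its duration is $nH+\sum w_i$. Let $\Pi^-$ be a Poisson process of edges with intensity
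\[
\iota(x,y,w)=(1-2\eps)c_\alpha Nw^{q-1}|x-y|^{-s}\,\mathbf 1\{|x-y|>N^{1/(2s)},\ 0<w<hT_N\}.
\]
Let $\sigma^-(y)$ be the infimum of the durations of links from $0$ to $y$ in $\Pi^-$.

\begin{lem}\label{cubes}
For large $N$ and all $y$ and $t>0$, \ $\P\{\sigma(y)<t\}\ge\P\{\sigma^-(y)<t\}-tN^{-\kappa}$.
\end{lem}

\begin{proof}
We realize $(\eta_t)$ in the manner of \cite{Sel}. Attach to each cube $Q$ a unit exponential variable $E_Q$ and a copy $\mathcal N_Q$ of the driving Poisson process over $Q$, all independent. An empty cube $Q$ receives its first particle when $\int_0^t\int_Qb(y,\eta_u)\,\nu(dy)\,du$ reaches $E_Q$. The position of this particle is drawn in proportion to $b\,d\nu$, using additional randomness. Later births in $Q$ are driven by $\mathcal N_Q$, with time counted from $\sigma(Q)$.

Every point of $\mathcal N_Q$ with $u\le a_*$ is accepted. Call $Q$ \emph{good} if the first such point comes by time $\eps h$, and the process $\eta^Q$ started from this point alone and driven by $\mathcal N_Q$ satisfies the conclusion of Lemma \ref{local}. This depends only on $\mathcal N_Q$ and has probability at least $1-N^{-\kappa}$. At time $\sigma(Q)+H+w$ a good cube contains at least $(1-\eps)NR^dw^{q-1}$ particles, with at least one in every cell. Consequently, for large $N$ and every cube $Q'$,
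\begin{equation}\label{hazard}
\int_{Q'}b(y,\eta_t)\,\nu(dy)\ge\sum_{Q\text{ good}}\int_Q\int_{Q'}\iota\bigl(x,y,t-\sigma(Q)\bigr)\,dy\,dx .
\end{equation}
Here we used that $a(z)\sim c_\alpha|z|^{-s}$. The truncation does not interfere, because $\int\sup_w\iota(x,y,w)\,dx=o(N)$.

Define times $\sigma'(Q)$, with $\sigma'(Q(0))=0$, from the same thresholds $E_Q$, using as the rate the right side of \eqref{hazard} with $\sigma'$ in place of $\sigma$. Only finitely many of them lie in a bounded interval. The integral of this rate over $[0,t]$ is non-increasing in each $\sigma'(Q)$. Hence induction over the cubes in increasing order of $\sigma'$ shows that $\sigma(Q)\le\sigma'(Q)$ for all $Q$. In particular, $\sigma(y)\le\sigma'(Q(y))+H$ if $Q(y)$ is good.

Given the set of good cubes, $\sigma'$ has the law of the passage times between cubes for an independent copy of $\Pi^-$, in which an edge takes time $H+w$ and may be used only if it starts in a good cube. A link of duration less than $t$ has at most $t$ cubes. If we select it as a function of $\Pi^-$, then all its cubes are good with probability at least $1-tN^{-\kappa}$.
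\end{proof}

Next we replace one step of a route by a link, using a binary hierarchy as in \cite{Bis}. Let $\Pi'$ be a Poisson process of edges with intensity $\eps c_\alpha Nw^{q-1}|x-y|^{-s}$.

\begin{lem}\label{fill}
There is $\delta_0=\delta_0(\eps)>0$ such that for every $r_0>0$ the following holds for large $N$. Let $r=|x-y|/L_N\in[r_0,\delta_0]$ and $c=\phi_{\log h}(r)$. Then $\Pi'$ a.s.\ contains a link from $x$ to $y$ which has at most $(1+2\eps)cT_N/h$ cubes, has all edges longer than $N^{1/(2s)}$, and has expected weight at most $\eps^2cT_N$.
\end{lem}

\begin{proof}
Fix $\beta>0$ with $2d\,3^\beta<s$; then $\beta<1/\Delta$. For integers $n\ge1$ put
\[
u_n=nh/T_N,\qquad\rho_n=L_N\,N^{-\psi(n)/(s-2d)}\exp(-u_n^{-\beta}).
\]
We only use $n$ for which $u_n$ is below a small constant. The sequence $\rho_n$ is increasing, $\rho_1\le1$, $\rho_2=N^{1/s-o(1)}$, and $\rho_j\le\rho_n/40$ for $j\le3n/4$.

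For $n\ge2$ let $n'=\lfloor n/2\rfloor$ and $n''=\lceil n/2\rceil$. Both lie in $[n/3,2n/3]$. As $\psi$ is affine between consecutive positive integers, $s\psi(n)=d\psi(n')+d\psi(n'')$. Hence
\begin{equation}\label{many}
c_\alpha NT_N^q\,\rho_{n'}^d\,\rho_{n''}^d\,\rho_n^{-s}\ge\exp\bigl((s-2d\,3^\beta)u_n^{-\beta}\bigr).
\end{equation}

Say that a pair $(x,y)$ has order $1$ if $Q(x)=Q(y)$, and order $n\ge2$ if
\[
\max\{20\rho_{n''},\rho_2/2\}\le|x-y|\le\rho_n .
\]
Let $O_1(x)=Q(x)$, and $O_j(x)=\{z:\rho_j/2\le|z-x|\le\rho_j\}$ for $j\ge2$. The volume of $O_j(x)$ is at least $\kappa\rho_j^d$, and each of its points forms with $x$ a pair of order $j$.

Given a pair of order $n\ge2$, take the edge $(x',y',w)$ of least weight from $O_{n'}(x)$ to $O_{n''}(y)$. All edges between these sets have length between $0.9|x-y|$ and $1.1|x-y|$. So \eqref{many} gives
\[
\E w\le C_\eps T_N\exp(-\kappa u_n^{-\beta})\le C_\eps T_Nu_n^2 .
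\]
Repeat this for the pairs $(x,x')$ and $(y',y)$, which have orders $n'$ and $n''$, and continue until all pairs have order $1$. The edges examined for the descendants of $(x,y)$ are shorter than $0.1|x-y|$. Hence the set of edges examined for a pair is disjoint from the sets examined for its ancestors, and the bound on $\E w$ holds conditionally on the ancestors' choices. In generation $k$ the orders sum to at most $n$, and each is at most $(2/3)^kn$. We obtain a link with $n$ cubes and expected weight at most $3C_\eps T_Nu_n^2$. Its edges are longer than $0.4\rho_2$.

It remains to find an order for the given pair. Let $j=\lceil(1+\eps)cT_N/h\rceil$, so that $(1+\eps)c\le u_j\le(1+2\eps)c$ for large $N$. By \eqref{phiN} and \eqref{phi},
\[
\phi_{\log h}(\rho_j/L_N)=\bigl(1+O(u_j^{1/\Delta-\beta})\bigr)u_j\ge c
\]
if $\delta_0$ is small. So the least $n$ with $\rho_n\ge|x-y|$ is at most $j$. Since $r\ge r_0$, this $n$ tends to infinity with $N$. Then $|x-y|>\rho_{n-1}\ge40\rho_{n''}$, and the pair has order $n$. Finally, $3C_\eps u_n^2\le\eps^2c$ if $\delta_0$ is small.
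\end{proof}

\begin{prop}\label{below}
For every $\eps>0$ there is $\delta_1(\eps)>0$ with the following property. If $\delta\le\delta_1(\eps)$, \eqref{subseq} holds and $x_N\to x\ne0$, then for every $t>0$,
\[
\liminf_N\P\{\sigma(L_Nx_N)<(1+\eps)tT_N\}\ge\P\{D_{\theta,\delta}(0,x)<t\}-\eps .
\]
\end{prop}

\begin{proof}
It suffices to prove this with $1+C\eps$ in place of $1+\eps$, for $\delta\le\delta_0(\eps)$. Take $\Pi$ and $\Pi'$ independent, and map $\Pi$ by
\[
(x,y,w)\mapsto\bigl(L_Nx,\ L_Ny,\ (1-3\eps)^{-1/q}T_Nw\bigr).
\]
The union of the image with $\Pi'$, restricted to $\{\iota>0\}$, is a version of $\Pi^-$.

Condition on $\Pi$, and suppose that there is a route from $0$ to $x$ of cost less than $t$. A.s.\ it begins and ends with a step and has no two consecutive edges. Redirect its last step to $x_N$, and compute the costs with $\phi_{\log h}$. For large $N$ the total cost is still less than $t$, and all steps have lengths in $[r_0,\delta)$ for some $r_0>0$.

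Map the route as above, and replace each step by the link from Lemma \ref{fill}. By Markov's inequality, the total weight of these links is at most $\eps tT_N$ with conditional probability at least $1-\eps$. In that case, for large $N$, we have a link in $\Pi^-$ from $0$ to $L_Nx_N$ of duration less than $(1+C\eps)tT_N$. Fatou's lemma and Lemma \ref{cubes} finish the proof, since $T_NN^{-\kappa}\to0$.
\end{proof}

\section{Hitting times and the spread rate}\label{s:speed}

We now combine the two estimates.

\begin{proof}[Proof of Theorem \ref{limit}]
By Lemma \ref{budget}, $(\Theta+h)/T_N\to0$ in probability. Lemma \ref{slots}, Proposition \ref{above} and \eqref{lip} therefore give, after letting $\eps\to0$ and then $\delta\to0$,
\[
\limsup_N\P\{\sigma(L_Nx)<tT_N\}\le\P\{D_\theta(0,x)\le t\}.
\]
Since $D_{\theta,\delta}\le D_\theta$, Proposition \ref{below} shows that the $\liminf$ is at least $\P\{D_\theta(0,x)<t\}$. This proves the convergence in law in $[0,\infty]$. As $D_{\theta,\delta}(0,x)$ is finite for each $\delta$, Proposition \ref{below} also gives tightness, so the limit is finite. It is positive by Lemma \ref{small}.
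\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}]
Every sequence $N\to\infty$ has a subsequence satisfying \eqref{subseq}, and every $\theta$ arises from some sequence. So we fix $\theta$ and work along such a sequence. By Proposition \ref{positive} we may define $v_{N,\delta}=L_N/(\mu_\delta(\theta)T_N)$.

\emph{The outer bound.} Fix any $\delta$ and put $v=(1+C\eps)v_{N,\delta}$. By Proposition \ref{above}, \eqref{kingman} and \eqref{lip}, for large $N$ a.s.\ only finitely many slots satisfy $\sigma^+(S)<\dist(0,S)/v$. Apply Lemma \ref{slots} with $G(S)=v^{-1}\dist(0,S)\mathbf 1\{\dist(0,S)>n\}$, and let $n\to\infty$. We see that the same is true for $\sigma$. Hence a.s.\ $\eta_t\subset B_{vt+1}$ for all large $t$.

\emph{The inner bound.} Let $\delta=\delta_1(\eps)$. By \eqref{kingman} there is $X>0$ such that
\[
\P\{D_{\theta,\delta}(0,x)<(1+\eps)\mu_\delta(\theta)X\}\ge1-\eps,\qquad|x|=X .
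\]
Put $t_*=(1+\eps)^2\mu_\delta(\theta)XT_N$. By Proposition \ref{below} and compactness of the sphere, for large $N$,
\begin{equation}\label{leg}
\P\{\sigma(y)<t_*\}\ge1-3\eps\quad\text{whenever }\bigl||y|-XL_N\bigr|\le2 .
\end{equation}

Fix such an $N$. For large $|y|$, divide the segment $[0,y]$ into $k=\lfloor|y|/(XL_N)\rfloor$ equal parts. Their length lies in $[XL_N,XL_N+1]$. At each multiple of $t_*$, restart the process from one particle lying within $\frac12$ of the last division point reached so far. By monotonicity, the Markov property and \eqref{leg}, each attempt reaches the next division point with conditional probability at least $1-3\eps$. The Chernoff bound gives
\[
\P\{\sigma(y)>(1+4\eps)kt_*\}\le Ce^{-\kappa k}.
\]
These probabilities are summable over $y\in d^{-1}\Z^d$, and every point of $\R^d$ is within $\frac12$ of this lattice. By the Borel--Cantelli lemma, a.s.\ for all large $t$ the union in \eqref{shape} contains the ball of radius $(1-C\eps)v_{N,\delta_1(\eps)}t$.

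Comparing the two bounds, we get $\mu_\delta(\theta)\le(1+C\eps)\mu_{\delta_1(\eps)}(\theta)$ for every $\delta$. Thus $0<\mu(\theta)<\infty$, and $\mu$ is continuous and periodic by \eqref{phi} and \eqref{lip}. In the inner bound we use $\mu_{\delta_1(\eps)}(\theta)\le\mu(\theta)$, and in the outer bound we choose $\delta$ with $\mu_\delta(\theta)\ge(1-\eps)\mu(\theta)$. As $\eps$ is arbitrary, \eqref{shape} holds with
\[
v_N=\frac{L_N}{\mu(\log\log N)\,T_N}.
\]
By \eqref{scales} this is the stated formula, with $\Phi=c_\alpha^{1/(s-2d)}/\mu$.
\end{proof}

\section{Mesoscopic time scale}\label{s:meso}

In this section we consider the birth process with any $s>d$. We bound its front from above in Lemma \ref{mesoup} and from below in Lemma \ref{mesodown}. The first proof uses a self-bounding inequality of the kind found in \cite{Tra,CD}.

\begin{lem}\label{mesoup}
Let $\eta_0=\{0\}$, $\tau>1$, $r>\ell(\tau)$ and $|x_N|=N^r$. Then $N^{-1}|\eta_{\tau h}\cap B_1(x_N)|\to0$ in probability.
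\end{lem}

\begin{proof}
Let $P(t,S)=\P\{\sigma^+(S)\le t\}$ and $g(t)=\sum_SP(t,S)$. By Lemma \ref{budget}, the expected number of paths of duration at most $t$ is at most $C_\eps e^{(1+\eps)t}$. In particular the infimum $\sigma^+(S)$ is attained, and
\[
e(\tau):=\sup_{0\le u\le\tau}\Bigl(\limsup_{N\to\infty}\frac{\log g(uh)}h-F(u)\Bigr)
\]
is finite and vanishes on $[0,1]$. It is also non-negative and non-decreasing. As $g$ is monotone and $F$ is continuous, $g(uh)\le N^{F(u)+e(\tau)+o(1)}$ uniformly in $u\le\tau$.

Let $t=\tau h$. By Lemma \ref{budget}, the paths with more than $h^2$ edges contribute to $P(t,S)$ an amount $P'(S)$ with $\sum_SP'(S)\le e^{-\kappa h^2}$. Let $\rho=\dist(0,S)\ge1$. Any other path to $S$ has an edge of length at least $\rho/(2h^2)$. If its duration is at most $t$, then for some integer $j\in[0,t]$ the parts before and after this edge have durations at most $t_1=(j+1)\wedge t$ and $t_2=t-j$.

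Two given slots are joined by an edge of such length and of weight at most $t$ with probability at most $h^CN^{-1}\rho^{-s}$. The edges between different ordered pairs of slots are independent, and the three parts of the path use different pairs. By the van den Berg--Kesten inequality \cite{BK}, the probability that increasing events occur disjointly is at most the product of their probabilities. Summing over the two slots and using translation invariance, we obtain
\[
P(t,S)\le P'(S)+h^CN^{-1}\rho^{-s}\max_jg(t_1)g(t_2).
\]
The smaller of $t_1,t_2$ is at most $2t/3$. By concavity and \eqref{doubling}, $F(t_1/h)+F(t_2/h)\le1+s\ell(\tau)+o(1)$. Therefore
\begin{equation}\label{twopoint}
P(t,S)\le P'(S)+(\rho_*/\rho)^s,\qquad\rho_*=N^{\ell(\tau)+(e(\tau)+e(2\tau/3))/s+o(1)} .
\end{equation}
Using this for $\rho>\rho_*$ and the bound $1$ for the other slots gives $g(t)\le CM\rho_*^d$. This holds for every $\tau>1$, so
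\[
e(\tau)\le\frac ds\bigl(e(\tau)+e(2\tau/3)\bigr).
\]
Thus $e(\tau)\le\frac d{s-d}e(2\tau/3)$, and iteration shows that $e\equiv0$.

By \eqref{twopoint} and Lemma \ref{slots}, the expected number of occupied slots meeting $B_1(x_N)$ at time $t$ is at most $N^{1-s(r-\ell(\tau))+o(1)}$. Births occur in each slot at rate at most $1$. So with probability tending to one none of the $O(M)$ slots meeting $B_1(x_N)$ holds more than $h^2$ particles, and the lemma follows.
\end{proof}

\begin{lem}\label{mesodown}
Let $\tau>1$, $r<\ell(\tau)$, $\eps>0$ and $k\in\{1,N\}$. Start from $k$ points of $B_1$. Then at time $(\tau+\eps)h-\log k$ the ball $B_1(x)$ contains at least $N$ particles with probability tending to one, uniformly in $|x|\le N^r$ and in the initial points.
\end{lem}

\begin{proof}
As $\eps$ is arbitrary, we may lose a constant multiple of $\eps h$ in time. All statements below hold with probability tending to one.

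Let first $\tau\le2$. We may assume that $0<sr<\tau-1\le1$. By Lemma \ref{local}, a fixed cube containing $B_1$ holds $N$ particles at time $(1+\eps)h-\log k$. During the next unit of time they produce at least $\kappa N^{1-sr}$ particles in the cube of side $R$ centred at $x$. By Lemma \ref{local} again, $B_1(x)$ contains $N$ particles after a further time $srh+\eps h+C$. This proves the lemma for $\tau\le2$.

Now assume the lemma for some $\tau>1$, and let $\ell(\tau)<r<\ell(2\tau)$. By \eqref{doubling} there is $u\in(0,\ell(\tau))$ with $1+2du>sr$. Choose at least $\kappa N^{du}$ disjoint unit balls in $B_{N^u}$. By Markov's inequality, at time $(\tau+\eps)h-\log k$ at least half of them contain $N$ particles each. For $|x|\le N^r$, the total birth rate in $B_{N^u}(x)$ is then at least
\[
\kappa N^{du}\bigl(N\wedge N^{1+du-sr}\bigr)\to\infty .
\]
So a particle appears in that ball within a unit of time. We apply the assumption to the process started from this particle. After a further time $(\tau+\eps)h$ the ball $B_1(x)$ contains $N$ particles. This proves the lemma for $2\tau$, and hence for all $\tau>1$.
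\end{proof}

\begin{proof}[Proof of Theorem \ref{cascade}]
Let $r<\ell(1+\tau)$, and choose $\eps$ with $r<\ell(1+\tau-2\eps)$. By Lemma \ref{mesodown}, with probability tending to one $B_1(x_N)$ contains $N$ particles at time $(\tau-\eps)h$. During the remaining time $\eps h$ the birth rate in this ball is at least $\kappa N$. This gives the first case.

Let $r>\ell(1+\tau)$, and choose $\eps$ with $r>\ell(1+\tau+2\eps)$. Let $(\eta'_t)$ start from $\{0\}$. By Lemma \ref{local}, with probability tending to one $\eta'_{(1+2\eps)h}$ has at least $\kappa Nh$ particles in a fixed cube. The ratio $a(x-y)/a(x-y')$ is bounded for $x\in\R^d$ and $y,y'$ in a bounded set. So on this event $a*\eta_0\le a*\eta'_{(1+2\eps)h}$ for large $N$, and the processes can be coupled so that $\eta_{\tau h}\setminus\eta_0\subset\eta'_{(1+\tau+2\eps)h}$. Lemma \ref{mesoup} gives the second case.
\end{proof}

\end{document}
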